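\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\begin{center}
{\Large\bf STABILITY FOR THE COMPLEX MONGE-AMP\`ERE AND HESSIAN EQUATIONS WITHOUT ITERATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
{\footnotesize The uniform stability theorem of Guo, Phong and Tong is deduced from a single maximum principle, which is proved with one auxiliary Monge-Amp\`ere equation and no iteration. The $L^\infty$ estimate is not assumed, as it follows from the same principle. The argument covers all cases at once and gives larger exponents, including the optimal one in the Monge-Amp\`ere case.}
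\end{abstract}

\section{Introduction}

How far apart can the solutions of two complex Monge-Amp\`ere or Hessian equations be, if their right hand sides are close? For a fixed background form, this was answered with pluripotential methods by Ko{\l}odziej \cite{K}, Dinew and Zhang \cite{DZ}, and Dinew and Ko{\l}odziej \cite{DK}. Guo, Phong and Tong \cite{GPT2} gave a PDE proof whose constants remain bounded as the background degenerates. They start from the $L^\infty$ estimate of \cite{GPT}, bound the mass of a level set by the integral comparison principle, derive an inequality of Trudinger type, and finish with a De Giorgi iteration.

\smallskip
This note replaces these four steps by two applications of one lemma. The lemma is a maximum principle of Alexandrov-Bakelman-Pucci (ABP) type: any smooth function $w$ has a point where it is close to its minimum and where its complex Hessian has a prescribed lower bound. As in Chen and Cheng \cite{CC} and in \cite{GPT}, the proof compares $w$ with the solution of an auxiliary Monge-Amp\`ere equation. The device which appears to be new is to weight the density by a negative power of $w-s$, where the constant $s<\min w$ is determined by the total mass. A single look at a maximum point is then enough.

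\smallskip
Several other ideas come from earlier work. ABP estimates were used for these equations in \cite{B,Sz}. The closest result to our lemma is Liu's complex ABP estimate on a ball \cite{L}, proved with two auxiliary equations and an iteration. Guedj and Lu avoid iteration in the $L^\infty$ estimate by means of envelopes and a weight adapted to the solution \cite{GL1}; see also \cite{GL3}, where the estimate is reduced to Yau's. The barrier $\rho$ below, whose density is enlarged on a set carrying about half of the mass, is Ko{\l}odziej's \cite{K}. It is also used in \cite{GPT2}, and barriers of this kind are combined with a minimum principle in \cite{KN,LPT}. Absorbing the difference of the densities by a Monge-Amp\`ere potential is the perturbation method of \cite{K96,GLZ,LPT,GL2}. That method gives short stability proofs for $L^p$ densities, once the $L^\infty$ estimate is granted. Finally, Cheng and Xu \cite{CX} and Mc Gowan \cite{M} use the maximum principle for a different kind of stability, in terms of the $L^1$ distance between the potentials.

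\section{Statement of the main results}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$ with $\int_X\omega^n=1$, and let $\chi\ge0$ be a smooth closed $(1,1)$-form. For $t\in(0,1]$ and $1\le k\le n$, write
$$\omega_t=\chi+t\omega,\qquad \omega_{t,\varphi}=\omega_t+\ddbar\varphi,\qquad c_t=\int_X\omega_t^k\wedge\omega^{n-k},\qquad V_t=\int_X\omega_t^n.$$
Let $\Gamma_k$ be the cone of real $(1,1)$-forms $\theta$ with $\theta^j\wedge\omega^{n-j}>0$ for $1\le j\le k$. A smooth function $\varphi$ is admissible if $\omega_{t,\varphi}\in\Gamma_k$ everywhere. Given smooth $f,h$ with $\int_Xe^f\omega^n=\int_Xe^h\omega^n=1$, let $u_t,v_t$ be admissible solutions of
$$\omega_{t,u_t}^k\wedge\omega^{n-k}=c_te^f\omega^n,\qquad \omega_{t,v_t}^k\wedge\omega^{n-k}=c_te^h\omega^n,$$
with $\max_X(u_t-v_t)=\max_X(v_t-u_t)$. Following \cite{GPT2}, we distinguish three cases, indexed by $a=1,2,3$. In each of them, $e^f$ and $e^h$ have norm at most $K$ in the indicated space.
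$$\begin{array}{lll}
{\bf I}: & k=n,\ \ t\in(0,1], & L^1(\log L)^{p_1},\ \ p_1>n;\\[2pt]
{\bf II}: & k<n,\ \ \chi=0,\ \ t=1, & L^{p_2},\ \ p_2>n/k;\\[2pt]
{\bf III}: & k<n,\ \ t\in(0,1],\ \ \int_X\chi^n>0,\qquad & L^{p_3},\ \ p_3>n/k.
\end{array}$$
Set $\delta_1=\frac1n-\frac1{p_1}$, and $q_a=\frac{p_a-1}{p_a-n/k}$ for $a=2,3$.

\begin{theorem}\label{main}
Let $\mu=\delta_1$ in case {\bf I}, and let $0<\mu<\frac1{nq_a}$ in cases {\bf II} and {\bf III}. Then
$$\sup_X|u_t-v_t|\le C\,\|e^f-e^h\|_{L^1}^{\mu},$$
where $C$ depends only on $n,k,\omega,\chi,K,p_a,\mu$. In particular $C$ is independent of $t$.
\end{theorem}

This contains Theorem 1 of \cite{GPT2}. The exponent there, denoted $1/(n+3+\sigma_a)$, equals $1/(4+\delta_1^{-1})<\delta_1$ in case {\bf I}, and $1/(3+(n+1)q_a)<1/(nq_a)$ in the other two cases. Since $\|e^f-e^h\|_{L^1}\le2$, an estimate with a larger exponent implies one with a smaller exponent. Case {\bf III} is stated in \cite{GPT2} under the stronger assumption $p_3>n^2/k$. It is remarked there, without details, that the exponents can be sharpened using \cite{DZ}. An example at the end of this note shows that $\delta_1$ is optimal.

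\section{Proof of Theorem \ref{main}}

For $\theta\in\Gamma_k$, put
$$S(\theta)=\Big(\frac{\theta^k\wedge\omega^{n-k}}{c_t\,\omega^n}\Big)^{1/k}.$$
Besides Green's formula on $(X,\omega)$, we use only the following three facts.

\smallskip
(a) The cone $\Gamma_k$ is convex and contains the positive forms. The function $S$ is concave and homogeneous of degree one \cite{Ga}, so $S(\theta+\theta')\ge S(\theta)+S(\theta')$ on $\Gamma_k$. On positive forms $S$ is increasing, and Maclaurin's inequality gives $S(\theta)^n\ge c_t^{-n/k}\,\theta^n/\omega^n$.

\smallskip
(b) For every smooth $G>0$ with $\int_XG\omega^n=1$, the equation $S(\omega_{t,\varphi})=G^{1/k}$ has a smooth admissible solution. This is Yau's theorem \cite{Y} for $k=n$, and is due to \cite{DK1,Sz} for $k<n$. Only existence is used, and no estimate.

\smallskip
(c) There are $\alpha,C>0$, depending only on $\omega$ and $\chi$, such that $\int_Xe^{2\alpha|\psi|}\omega^n\le C$ whenever $\psi$ is smooth, $\omega_{t,\psi}\ge0$ and $\sup_X\psi=0$. This is the positivity of Tian's $\alpha$-invariant \cite{T} for the metric $\chi+\omega\ge\omega_t$.

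\medskip
Fix $p>n$ and $\kappa\ge1$ with $c_t^{n/k}\le\kappa V_t$. These will be chosen at the end, and the three cases play no role until then. Set
$$c_0=2^{-p}\kappa^{-1},\qquad N(g)=\int_Xg\log^p(e+g)\,\omega^n\quad\mbox{for }g\ge0.$$
Constants denoted by $C$ or $C_1$ depend only on $n,k,\omega,\chi,p,\kappa$ and on the bound $B$ for $N$ which appears in each statement. If $\psi$ is as in (c), then
\begin{equation}\label{moment}
\int_X|\psi|^pg\,\omega^n\le\alpha^{-p}N(g)+C.
\end{equation}
Indeed, $|\psi|\le\alpha^{-1}\log g$ where $g\ge e^{\alpha|\psi|}$, and $|\psi|^pg\le Ce^{2\alpha|\psi|}$ elsewhere.

\medskip
We first prove the maximum principle. Note that $w$ need not satisfy any equation.

\begin{lemma}\label{abp}
Let $r>0$, and let $g\ge0$ be continuous with $N(g)\le B$ and $\int_Xg\,\omega^n<c_0r^n$. Then for every $w\in C^\infty(X)$ there is a point $x\in X$ at which
$$w\le\min_Xw+Cr^{1-n/p},\qquad r\omega_t+\ddbar w>0,\qquad S(r\omega_t+\ddbar w)^n>g.$$
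\end{lemma}

\noindent{\em Proof.} Replace $g$ by a strictly larger smooth function which is uniformly close to it, and $B$ by $B+1$. We may thus assume that $g$ is smooth and positive, and prove only $S^n\ge g$. Let $C_1$ bound the right hand side of (\ref{moment}), and put
$$m=\frac n{p-n},\qquad L=m\,(C_1/c_0)^{1/p}\,r^{1-n/p}.$$
Observe that $mp=n(m+1)>n$.

For $s<\min w$, let $z=(w-s)/L>0$. The integral $\int_Xz^{-mp}g\,\omega^n$ is continuous in $s$, and tends to $0$ as $s\to-\infty$. It tends to $\infty$ as $s\uparrow\min w$, because $w-\min w$ vanishes to second order at a minimum point and $2mp>2n$. So we can choose $s$ such that
$$\kappa\int_Xz^{-mp}g\,\omega^n=r^n.$$
Yau's theorem then provides a smooth $\psi$ with
\begin{equation}\label{aux}
\omega_{t,\psi}^n=\kappa V_t\,r^{-n}z^{-mp}g\,\omega^n,\qquad\omega_{t,\psi}>0,\qquad\sup_X\psi=0.
\end{equation}
Let $x$ be a maximum point of
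$$\Phi=z^{-m}+\frac{mr}L\,\psi.$$

We claim that $z(x)\le1$. Otherwise $\Phi\le\Phi(x)<1$, so $z^{-m}\le1+\frac{mr}L|\psi|$ on $X$. Raising this to the power $p$ and integrating against $\kappa g\,\omega^n$ gives the contradiction
$$r^n\le2^{p-1}\kappa\Big(\int_Xg\,\omega^n+\Big(\frac{mr}L\Big)^pC_1\Big)<2^{p-1}\kappa\,(c_0r^n+c_0r^n)=r^n.$$
This proves the claim, and hence $w(x)\le s+L\le\min w+L$.

Since $z\mapsto z^{-m}$ is convex, at $x$ we have
$$0\ge\ddbar\Phi\ge\frac mL\big(r\,\ddbar\psi-z^{-m-1}\ddbar w\big).$$
As $z(x)\le1$, it follows that $r\omega_t+\ddbar w\ge rz^{m+1}\omega_{t,\psi}>0$ at $x$. By (a) and (\ref{aux}),
$$S(r\omega_t+\ddbar w)^n\ge r^nz^{n(m+1)}\cdot c_t^{-n/k}\kappa V_t\,r^{-n}z^{-mp}g\ge g$$
at that point. \hfill$\Box$

\bigskip
The first application recovers the $L^\infty$ estimate of \cite{K98,GPT}.

\begin{lemma}\label{osc}
If $\varphi$ is admissible, $S(\omega_{t,\varphi})=G^{1/k}$ and $N(G^{n/k})\le B$, then $\osc_X\varphi\le C$.
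\end{lemma}

\noindent{\em Proof.} Normalize $\sup\varphi=0$. Admissibility gives $\Delta_\omega\varphi\ge-C$, so $\int_X|\varphi|\,\omega^n\le C$ by Green's formula. For $T>0$ let $g=\min\{1,(-\varphi-T)_+\}\,G^{n/k}$. Its support has volume at most $C/T$. Splitting according to whether $g\le\sqrt T$ or not, we get
$$\int_Xg\,\omega^n\le\frac C{\sqrt T}+\frac B{\log^p(e+\sqrt T)},$$
which is less than $c_0$ for a uniform $T$. Lemma \ref{abp}, with $r=1$ and $w=\varphi$, gives a point $x$ where $\varphi\le\min\varphi+C$ and $G^{n/k}>g$. The last inequality forces $\varphi(x)>-T-1$. Hence $\min\varphi\ge-T-1-C$. \hfill$\Box$

\bigskip
The second application is the stability estimate itself. Write $u=u_t$, $v=v_t$, $F=e^f$, $H=e^h$, and assume that $N(F^{n/k}),N(H^{n/k})\le B$. We shall prove
\begin{equation}\label{stab}
M:=\sup_X|u-v|\le C\varepsilon^{\frac1n-\frac1p},\qquad\mbox{where }\ \varepsilon=\int_X|F-H|^{n/k}\omega^n.
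\end{equation}
It suffices to show that $M\le Cr^{1-n/p}$ for every $r>0$ with $c_0r^n>\varepsilon$. Put
$$\lambda=(2/3)^{1/k},\qquad R=\frac r{1-\lambda}.$$
By the normalization, $2M=\osc(u-v)$, which is bounded by Lemma \ref{osc}. So we may assume that $R<\frac14$, and also that $M>0$. Then $\|F-H\|_{L^1}\le\varepsilon^{k/n}\le r^k<\frac14$.

The sets $E=\{u-v\ge M/2\}$ and $\{v-u\ge M/2\}$ are disjoint. By symmetry we may suppose that $\int_E(F+H)\,\omega^n\le1$, and then $\int_EF\omega^n\le\frac12+\frac18<\frac23$. Since $E$ is compact, there is a smooth $\tau:X\to(0,1]$ with $\tau=1$ on $E$ and $\int_X\tau F\omega^n=\frac23$. By (b), there is an admissible $\rho$ with $S(\omega_{t,\rho})^k=\frac32\tau F$. Thus
$$S(\lambda\,\omega_{t,\rho})=F^{1/k}\ \mbox{ on }E,\qquad\osc\rho\le C,$$
where the bound comes from Lemma \ref{osc} and $\frac32\tau F\le\frac32F$.

Apply Lemma \ref{abp} to
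$$w=v-(1-R)u-R\lambda\rho,\qquad g=|F-H|^{n/k},$$
noting that $N(g)\le2B$. Let $x$ be the point it provides. Since $(1-R)+R\lambda+r=1$,
$$\omega_{t,v}=(1-R)\,\omega_{t,u}+R\lambda\,\omega_{t,\rho}+(r\omega_t+\ddbar w),$$
and all three terms lie in $\Gamma_k$ at $x$. If $x$ were in $E$, then (a) would give at $x$
$$H^{1/k}>(1-R)F^{1/k}+RF^{1/k}+|F-H|^{1/k}\ge H^{1/k},$$
which is absurd. Therefore $(v-u)(x)>-M/2$. On the other hand $w=(v-u)+R(u-\lambda\rho)$ and $\min(v-u)=-M$. So the inequality $w(x)\le\min w+Cr^{1-n/p}$ yields
$$(v-u)(x)\le-M+R\,(\osc u+\osc\rho)+Cr^{1-n/p}.$$
Hence $M\le C(r+r^{1-n/p})\le Cr^{1-n/p}$, and (\ref{stab}) is proved.

\bigskip
It remains to choose $p$ and $\kappa$.

\medskip
\noindent$\bullet$ {\bf Case I}. Here $c_t=V_t$. Take $\kappa=1$ and $p=p_1$. The hypothesis bounds $N(F)$ and $N(H)$, and (\ref{stab}) is the assertion.

\medskip
\noindent$\bullet$ {\bf Cases II and III}. In case {\bf II}, $c_t=V_t=1$. In case {\bf III}, $c_t\le c_1$ and $V_t\ge\int_X\chi^n>0$. So $\kappa$ can be chosen independently of $t$. Define $p>n$ by $\frac1n-\frac1p=\mu q_a$. As $p_a>n/k$, the hypothesis bounds $N(F^{n/k})$ and $N(H^{n/k})$. Since $\frac nk=\frac1{q_a}+p_a\big(1-\frac1{q_a}\big)$, H\"older's inequality gives
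$$\varepsilon\le(2K)^{p_a(1-1/q_a)}\,\|F-H\|_{L^1}^{1/q_a}.$$
Inserting this in (\ref{stab}) proves Theorem \ref{main}. \hfill$\Box$

\bigskip
\noindent{\bf Remark.} The exponent in case {\bf I} cannot be increased. Take $X={\mathbb P}^n$, $\chi=0$, $t=1$, $p=p_1$, and $\omega=\frac i{2\pi}\partial\bar\partial\log(1+|\zeta|^2)$ for $\zeta\in{\mathbb C}^n$. For small $\eta>0$, put $T=\eta^{-1/p}$. Choose smooth $U(n)$-invariant probability densities $F_0$ and $b$, with $F_0$ fixed and vanishing on $\{|\zeta|\le1\}$, and with $b\le Ce^{nT}$ supported in $\{|\zeta|^2<e^{-T}\}$. Let
$$F=(1-\eta)F_0+\eta,\qquad H=(1-\eta)F+\eta b.$$
Then $\|F-H\|_{L^1}\le2\eta$ and $N(F)+N(H)\le C(1+\eta T^p)=2C$. By uniqueness the solutions are invariant. If we write $\log(1+|\zeta|^2)+2\pi u=\phi_F(\log|\zeta|^2)$, then $\phi_F'(y)^n$ is the mass of $F\omega^n$ on $\{|\zeta|^2\le e^y\}$, and likewise for $v$ and $\phi_H$. The unit ball has volume $2^{-n}$, so $\phi_F'\le\frac12\eta^{1/n}$ and $\phi_H'\ge\eta^{1/n}$ on $[-T,0]$. Hence $2\pi\osc(u-v)\ge\frac12T\eta^{1/n}=\frac12\eta^{\delta_1}$.

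\end{document}
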